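\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vanishing adsorption limit without monotonicity]{Vanishing adsorption limit of Riemann and Cauchy problems for the polymer model without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polymer model with an S-shaped fractional flow function that depends arbitrarily on the concentration. We find all contact discontinuities that satisfy the vanishing adsorption criterion. For the Cauchy problem with measurable data and almost everywhere positive saturation, we prove that solutions have a unique limit as adsorption $\alpha$, capillarity $\eps$, and diffusion $\delta$ tend to zero with $\eps/\delta$ bounded. For concentrations of bounded variation it suffices that $\eps(\alpha+\sqrt\delta)/\delta\to0$, and this condition is optimal. The limit is strong, and solves the polymer model, if the initial concentration is continuous almost everywhere. Otherwise it can fail to be a weak solution.
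\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the solutions of the polymer model
\begin{equation}\label{eq:M0}
s_t+f(s,c)_x=0,\qquad (cs)_t+[cf(s,c)]_x=0
\end{equation}
that are selected by weak adsorption and weak dissipation. The unknowns $U=(s,c)\in[0,1]^2$ are the water saturation and the concentration of a dissolved chemical. We assume that $f\in C^2([0,1]^2)$, that $f(0,c)=f_s(0,c)=f_s(1,c)=0$ and $f(1,c)=1$, and that on $(0,1)$ the derivative $f_{ss}(\cdot,c)$ is positive before a single inflection point and negative after it. \emph{Nothing is assumed about the sign of $f_c$.}

The characteristic speeds $f_s$ and $f/s$ coincide along an interior curve $s=s^*(c)$, where the water velocity $f/s$ attains its maximum
\[
\sigma^*(c):=\max_{0<s\le1}f(s,c)/s .
\]
A contact discontinuity is a jump from $U_-$ to $U_+$ whose speed $\sigma$ equals $f/s$ on both sides. It is \emph{crossing} if $s_->s^*(c_-)$ and $s_+<s^*(c_+)$. Some contacts must be discarded if Riemann problems are to have unique solutions. Rules for doing so were given by Keyfitz and Kranzer~\cite{KK}, Isaacson and Temple~\cite{IT}, and de~Souza and Marchesin~\cite{dSM}.

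Petrova, Plohr, and Marchesin~\cite{PPM} proposed a rule based on the system
\begin{equation}\label{eq:visc}
\begin{split}
s_t+f(s,c)_x&=\eps s_{xx},\\
[cs+\alpha a(c)]_t+[cf(s,c)]_x&=\eps(cs_x)_x+\delta c_{xx},
\end{split}
\end{equation}
where $a\in C^2([0,1])$, $a'>0$, and $a''<0$. Let $M_\alpha$ denote this system with $\eps=\delta=0$~\cite{JW}. Its admissible shocks are determined by traveling waves of~\eqref{eq:visc} with a fixed ratio $\kappa=\delta/\eps>0$; see Sec.~\ref{sec:fans}.

\begin{definition}[Vanishing adsorption criterion~\cite{PPM}]\label{def:AD}
A contact is \emph{admissible} if some sequence of admissible Riemann solutions of $M_\alpha$, with $\alpha\to0^+$, converges to it in $L^1_{\rm loc}$.
\end{definition}

The main theorem of~\cite{PPM} states that, if $f_c<0$, this criterion yields the same Riemann solutions as the earlier rules. That paper also shows that a crossing contact is admissible in one non-monotone example, the ``boomerang'' model of Bakharev \emph{et al.}~\cite{BEPR}. It leaves open the analysis of general joint limits $\alpha,\eps,\delta\to0$.

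For fixed $\alpha>0$, the admissible shocks can depend on $\kappa$~\cite{Shen,BEPR}. Uniqueness of piecewise smooth solutions of $M_\alpha$ was proved by Matveenko and Rastegaev~\cite{MR} and, without monotonicity, by Petrova and Rastegaev~\cite{PR}. The latter work also solves the Riemann problem when $f_c$ changes sign once. For the Cauchy problem for~\eqref{eq:M0}, existence with $c$ of bounded variation is due to Temple~\cite{T} and Guerra and Shen~\cite{GS}, and well-posedness with regular $c$ to Tveito and Winther~\cite{TW}. Bressan, Guerra, and Shen~\cite{BGS} used a Hamilton--Jacobi equation to prove uniqueness of the viscous limit for a scalar law with a prescribed regulated coefficient. There the coefficient is not diffused, whereas below the values that $c$ takes inside a diffused jump decide the limit.

Our first result removes the monotonicity assumption from~\cite{PPM}. Let $\Sigma(c_-,c_+)$ be the minimum of $\sigma^*$ on the closed interval with endpoints $c_\pm$.

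\begin{theorem}\label{thm:contacts}
For every $f$, $a$, and $\kappa$ as above, a contact is admissible if and only if
\begin{equation}\label{eq:crit}
\sigma\le\Sigma(c_-,c_+),\quad\text{with equality if the contact is crossing.}
\end{equation}
\end{theorem}

\begin{remark}
If $f_c<0$, then $\sigma^*$ is strictly decreasing and~\eqref{eq:crit} just excludes the crossing contacts, as in~\cite{PPM}. In general, $\sigma\le\Sigma$ means that the branches of the level set $\{f/s=\sigma\}$ extend from $c_-$ to $c_+$, and $\sigma=\Sigma$ means that they also touch. A jump from the branch $s<s^*$ to the branch $s>s^*$ at fixed $c$ is an ordinary Buckley--Leverett shock. Hence, for every $f$, Def.~\ref{def:AD} yields the same Riemann solutions as the de~Souza--Marchesin rule, which asks for a chain of contact curves along which $c$ is monotone.
\end{remark}

We turn to the Cauchy problem. Let $s_0,c_0:\R\to[0,1]$ be Borel functions with
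\begin{equation}\label{eq:data}
s_0>0\ \text{a.e.},\qquad \int_{-\infty}^0s_0\,dx=\int_0^\infty s_0\,dx=\infty .
\end{equation}
Label the water particles by $y=Y_0(x):=\int_0^xs_0$, and put $X_0=Y_0^{-1}$ and $\bar c=c_0\circ X_0$. Define
\[
K(y):=\bigcap_{r>0}\Big[\operatorname*{ess\,inf}_{(y-r,y+r)}\bar c,\ \operatorname*{ess\,sup}_{(y-r,y+r)}\bar c\Big],\qquad
P_w(y):=\int_0^yw(\bar c(z))\,dz .
\]
Let $g(v,c)=vf(1/v,c)$ for $v\ge1$, let $g(v,c)=v$ for $v\le1$, and let $\Lambda=\max\sigma^*$. Formally, the position $X(t,y)$ of particle $y$ obeys $X_t=g(X_y,\bar c(y))$. We interpret this equation as follows.

\begin{definition}\label{def:sol}
A \emph{bottleneck solution} is a continuous function $X$ on $[0,\infty)\times\R$, with $X(0,\cdot)=X_0$ and $0\le X_t\le\Lambda$, such that for all $w\in C^2([0,1])$ and $\varphi\in C^2$, at points with $t>0$,
\begin{align}
\varphi_t&\le\max_{c\in K(y)}g(w(c)+\varphi_y,c)&&\text{at local maxima of }X-P_w-\varphi,\label{eq:sub}\\
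\varphi_t&\ge\min_{c\in K(y)}g(w(c)+\varphi_y,c)&&\text{at local minima of }X-P_w-\varphi.\label{eq:super}
\end{align}
\end{definition}

\begin{definition}\label{def:approx}
A \emph{viscous approximation} of $(s_0,c_0)$ is a sequence of solutions $(s^n,c^n)$ of~\eqref{eq:visc}, in the sense of Sec.~\ref{sec:lagr}, whose parameters $\alpha_n\ge0$ and $\eps_n,\delta_n>0$ tend to zero and whose data satisfy the following conditions.
\begin{itemize}
\item $(s_0^n,c_0^n)\to(s_0,c_0)$ in $L^1_{\rm loc}$, and $\alpha_n+\inf s_0^n>0$.
\item If $c_0$ lies in a closed interval $B$ a.e.\ on an open set, then $\dist(c_0^n,B)\to0$ in $L^\infty_{\rm loc}$ on that set.
\end{itemize}
\end{definition}

When $\alpha_n>0$, both the original data and their mollifications qualify. Our main result is the following.

\begin{theorem}\label{thm:main}
For data satisfying~\eqref{eq:data} there is exactly one bottleneck solution $X$. Each $X(t,\cdot)$ has a Lipschitz inverse $Y(t,\cdot)$; put $s=Y_x$ and $c=\bar c(Y)$. Consider a viscous approximation such that either $\eps_n/\delta_n$ is bounded, or the total variation of $c_0^n$ is bounded and
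\begin{equation}\label{eq:regime}
\eps_n\big(\alpha_n+\sqrt{\delta_n}\big)/\delta_n\to0 .
\end{equation}
\begin{enumerate}
\item[(a)] For every $t$, $(s^n,s^nc^n)\to(s,sc)$ weakly-$*$ in $L^\infty(\R)$.
\item[(b)] If $c_0$ is continuous almost everywhere, the convergence is strong in $L^1_{\rm loc}([0,\infty)\times\R)$, and $(s,c)$ is a weak solution of~\eqref{eq:M0}.
\end{enumerate}
\end{theorem}

Thus the limit depends neither on $a$ nor on $\kappa$. By a diagonal argument, it is also obtained by first taking any limit point as $\eps,\delta\to0$ with $\kappa$ fixed, and then letting $\alpha\to0$. The case $\alpha_n=0$ is included, which accounts for the numerical experiment in~\cite[Sec.~4.2]{PPM}.

\begin{corollary}\label{cor:RP}
A Riemann problem with $s_L,s_R>0$ has exactly one solution with $s>0$ made of an Ole\u{\i}nik wave group with $c=c_L$, an admissible contact, and an Ole\u{\i}nik wave group with $c=c_R$, any of which may be trivial. It is the limit in Theorem~\ref{thm:main}, and the contact has speed
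\begin{equation}\label{eq:speed}
\sigma=\min\Big\{\max_{s\le s_L}\frac{f(s,c_L)}s,\ \Sigma(c_L,c_R),\ \max_{s\ge s_R}\frac{f(s,c_R)}s\Big\}.
\end{equation}
\end{corollary}

Condition~\eqref{eq:regime} cannot be weakened, and the continuity assumption in (b) cannot be omitted.

\begin{theorem}\label{thm:sharp}
\textup{(a)} Let $f$ be the boomerang flux~\eqref{eq:boom}. If positive parameters $\alpha_n,\eps_n,\delta_n\to0$ violate~\eqref{eq:regime}, then along a subsequence there is a viscous approximation of Riemann data with $s_L,s_R>0$, with monotone $c_0^n$, for which the conclusion of Theorem~\ref{thm:main}(a) fails.

\textup{(b)} If $\sigma^*$ is not constant, for instance if $f_c<0$, then for some data satisfying~\eqref{eq:data} the limit $(s,c)$ in Theorem~\ref{thm:main} is not a weak solution of~\eqref{eq:M0}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} does not treat initially dry regions. We also do not know whether~\eqref{eq:regime} alone suffices when the variation of $c_0$ is infinite.
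\end{remark}

Several ideas are borrowed. Lagrangian coordinates for weak solutions go back to Wagner~\cite{W}. The bound $\Sigma$ acts like the point constraint of Colombo and Goatin~\cite{CG} or the flux limiter of Imbert and Monneau~\cite{IM}, though here it may be active on a dense set. The functions $P_w$ are analogues of the adapted entropies of Audusse and Perthame~\cite{AP}. We also use Evans's perturbed test functions~\cite{E} and Davies's exponential weights~\cite{D}.

Section~\ref{sec:back} collects background material. Theorem~\ref{thm:contacts} is proved in Sec.~\ref{sec:contacts}. Uniqueness and Corollary~\ref{cor:RP} are treated in Sec.~\ref{sec:unique}, and convergence in Sec.~\ref{sec:conv}. Section~\ref{sec:ex} contains the examples that prove Theorem~\ref{thm:sharp}.

\section{Background on the models with adsorption and dissipation}\label{sec:back}

\subsection{The flow function}
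For $\beta\ge0$, the function $(s+\beta)f_s-f$ equals $0$ at $s=0$, equals $-1$ at $s=1$, and has derivative $(s+\beta)f_{ss}$. So $f/(s+\beta)$ increases strictly up to an interior maximum and then decreases strictly. An equation $f=\sigma(s+\beta)$ therefore has at most two positive roots, which we call \emph{lower} and \emph{upper}. Moreover, $s^*\in C^1$, $\sigma^*>1$, and $f\le C_fs^2$ for some constant $C_f$.

The function $g$ is globally Lipschitz. It increases strictly for $v<v^*(c):=1/s^*(c)$, equals $\sigma^*(c)$ at $v^*(c)$, and then decreases strictly, tending to $0$ uniformly in $c$.

\subsection{Riemann solutions with adsorption}\label{sec:fans}
A function $U(\xi)$ of $\xi=x/t$ is a weak solution of $M_\alpha$ exactly when $\psi:=f-\xi s$ satisfies
\begin{equation}\label{eq:fan}
\psi'=-s,\qquad [c\psi-\alpha\xi a(c)]'=-cs-\alpha a(c)
\end{equation}
in distributions. In particular, $\psi$ is Lipschitz. An \emph{admissible Riemann solution} is such a function that is constant for large $|\xi|$, has one-sided limits everywhere, and has only jumps of the following two kinds.
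\begin{itemize}
\item An $s$-shock has constant $c$ and obeys Ole\u{\i}nik's condition: $(s_+-s_-)(f(s,c)-\xi s-\psi(\xi))\ge0$ for $s$ between $s_-$ and $s_+$.
\item A $c$-shock has $c_-\ne c_+$ and a traveling wave profile for~\eqref{eq:visc}.
\end{itemize}
We allow infinitely many jumps because $f_c$ may change sign infinitely often.

For a $c$-shock, let $\ell$ be the chord of $a$ through $c_\pm$ and let $\bar a$ be its slope. Then $\psi(\xi)=\alpha\xi\bar a$, and in the variable $\tau=(x-\xi t)/\eps$ the profile solves
\begin{equation}\label{eq:TW}
\dot s=f(s,c)-\xi(s+\alpha\bar a),\qquad \dot c=-(\alpha\xi/\kappa)\,[a(c)-\ell(c)].
\end{equation}
Necessarily $\xi>0$ and, since $a$ is concave, $c_->c_+$.

\subsection{Viscous solutions in Lagrangian coordinates}\label{sec:lagr}
Solutions of~\eqref{eq:visc} are understood to take values in $[0,1]^2$, to be continuous from $[0,\infty)$ to $L^1_{\rm loc}$, and to be classical for $t>0$, with derivatives bounded on each strip $0<t_1\le t\le t_2$. With $J=f-\eps s_x$, the system reads
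\begin{equation}\label{eq:noncons}
s_t+J_x=0,\qquad (s+\alpha a'(c))c_t+Jc_x=\delta c_{xx}.
\end{equation}
For $\alpha>0$ and smooth data with bounded derivatives, such solutions exist by standard parabolic theory~\cite{LSU}. Indeed, the maximum principle preserves $[0,1]^2$. Heat kernel estimates make $s$ H\"older continuous, with $s_x\in L^p_{\rm loc}$ for all $p<\infty$. The equation for $c$ is uniformly parabolic, so $L^p$ and Schauder estimates exclude blow-up.

Put $\hat s=s+\alpha$. For data as in Def.~\ref{def:approx}, $\hat s>0$; when $\alpha=0$ this follows from the strong maximum principle. Define $Y$ by $Y_x=\hat s$, $Y_t=-J$, and $Y(0,0)=0$. Then
\[
Y_t+f(s,c)=\eps Y_{xx},\qquad 0\le f\le\Lambda Y_x .
\]
For $\alpha\le1$, comparison with the heat equation gives, for $r>0$,
\begin{equation}\label{eq:heat}
Y(t,x-\Lambda r)-3\sqrt{\eps r}\le Y(t+r,x)\le Y(t,x)+3\sqrt{\eps r}.
\end{equation}
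So $Y(t,\cdot)$ grows linearly at both ends. Its inverse $X(t,\cdot)$ satisfies $X_y=1/\hat s$ and $X_t=J/\hat s$, whence
\begin{equation}\label{eq:X}
X_t=g(X_y,c)+\eps\hat s^2X_{yy}+O(\alpha).
\end{equation}
The error is uniform because $f_s\le Cs$.

Given $\eta(c)$, let $A'=a'\eta'$ and $m_\eta=s\eta(c)+\alpha A(c)$. By~\eqref{eq:noncons},
\[
(m_\eta)_t+(J\eta)_x=\delta\eta(c)_{xx}-\delta\eta''c_x^2 .
\]
Let $\theta=\theta(Y)$ be a weight that decays exponentially, together with two derivatives. Then
\[
\frac d{dt}\int\theta m_\eta\,dx+\delta\int\theta\eta''c_x^2\,dx=\alpha\int\theta'J(\eta-A)\,dx-\delta\int\theta'\hat s\eta'c_x\,dx .
\]
Integrate by parts the term $\eps s_x$ contained in $J$. Provided that $\alpha\eps\le\delta$, we obtain
\begin{multline}\label{eq:basic}
\Big|\frac d{dt}\int\theta m_\eta\,dx+\delta\int\theta\eta''c_x^2\,dx\Big|\\
\le C\int\Big[\alpha(|\theta'|+\eps|\theta''|)(|\eta|+|A|)+\delta|\theta'\eta'c_x|\Big]\hat s\,dx,
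\end{multline}
where $C$ depends only on $f$ and $a$. Note that $\hat s\,dx=dy$.

\section{Classification of admissible contact discontinuities}\label{sec:contacts}

We prove Theorem~\ref{thm:contacts}. Write $\Sigma=\Sigma(c_-,c_+)$ and $F=f-\sigma s$.

\subsection{Necessity}
If $\sigma=0$, then $s_\pm=0$ and~\eqref{eq:crit} holds. Let $\sigma>0$, and let admissible solutions $U$ of $M_\alpha$ converge to the contact. Along a subsequence, there are continuity points $\xi_-<\sigma<\xi_+$ with $\xi_\pm\to\sigma$ and $U(\xi_\pm)\to U_\pm$. We consider only $\xi\in[\xi_-,\xi_+]$. There $\psi\to0$ by~\eqref{eq:fan}, so the function $f-\xi s-\psi(\xi)$ of $(s,c)$ tends uniformly to $F$.

Suppose that $F\ne0$ on a fixed compact $C^1$ curve $s=\Gamma(c)$. For small $\alpha$, no one-sided limit of $U$ lies on this curve. By Ole\u{\i}nik's condition, and by~\eqref{eq:TW} with $\dot c=O(\alpha)$, shocks and their profiles cross it only toward larger $s$ if $F>0$, and only toward smaller $s$ if $F<0$. Apply this to a line $s=s_1\in(0,s_+)$ on which $F<0$. It follows that $s>s_1$ in the whole solution, profiles included.

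\subsubsection*{Speeds above $\Sigma$}
Suppose that $\sigma>\Sigma$. Since $\sigma\le\sigma^*(c_\pm)$, there are a nondegenerate closed interval $B$ strictly between $c_-$ and $c_+$ and a number $\gamma>0$ such that $F\le-2\gamma$ on $[s_1,1]\times B$. For small $\alpha$, no state of $U$ has $c\in B$, so a single profile crosses $B$. This takes a $\tau$-interval of length at least $\mathrm{const}/\alpha$, during which $\dot s\le-\gamma$. That is impossible. (This is the mechanism of the boomerang proof in~\cite[Sec.~4.1]{PPM}.)

\subsubsection*{Crossing contacts}
We first show that $c$ stays between $c(\xi_-)$ and $c(\xi_+)$. For a level $b$, let
\[
G=(c-b)\psi/\xi-\alpha[a(c)-a(b)].
\]
By~\eqref{eq:fan}, $G$ is Lipschitz and $G'=-(c-b)f/\xi^2$. We have $G=0$ where a one-sided limit of $c$ equals $b$, and $G=\alpha[a(b)-\ell(b)]\ge0$ at a shock across $b$. Recall that $c$ jumps only downward. An excursion of $c$ above $b$ would start with $G=0$ and end with $G\ge0$, although $G'<0$ on it. An excursion below $b$ would start with $G\ge0$ and end with $G=0$, although $G'>0$ on it. Neither can occur.

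Now let $\sigma<\Sigma$. Then $F>0$ on the curve $s=s^*(c)$ for all $c$ in or near the interval between $c_\pm$. So $U$ cannot pass from $s>s^*$ to $s<s^*$, and the contact is not crossing.

\subsection{Sufficiency}
Limits of admissible contacts are admissible. It is therefore enough to treat two classes:
\begin{enumerate}
\item[(i)] $0<\sigma<\Sigma$, $\sigma\ne1$, and the roots $(s_-,s_+)$ are (lower, lower), (upper, upper), or (lower, upper);
\item[(ii)] crossing contacts with $\sigma=\Sigma$. For these, $1<\sigma<\sigma^*(c_\pm)$.
\end{enumerate}
In class (i), an upper root occurs only if $\sigma>1$. If $c_-=c_+$, the jump is trivial or is an $s$-shock of every $M_\alpha$. Otherwise, we take $\alpha$ small and distinguish two cases.

\subsubsection*{Decreasing concentration}
Let $c_->c_+$. Consider~\eqref{eq:TW} for $c_+<c<c_-$, with $f$ extended by $0$ for $s<0$ and by $1$ for $s>1$. The upper root at $c_-$ is a saddle; denote its unstable orbit by $s=S_-(c)$. The lower root at $c_+$ is a saddle; denote its stable orbit by $s=S_+(c)$.

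For fixed $\xi\in(0,\Sigma)$, orbits cross $s=s^*$ only toward larger $s$. Also, $\dot s<0$ on $s=0$, and on $s=1$ if $\xi>1$. So an orbit through a point with $0<s\le s^*$ comes from the lower root at $c_-$. If $\xi>1$, an orbit through a point with $s^*\le s<1$ goes to the upper root at $c_+$. With $\xi=\sigma$, the three connections needed in class (i) are thus $S_+$, $S_-$, and any orbit meeting $s=s^*$. Their end states tend to $U_\pm$ as $\alpha\to0$.

For class (ii) we shoot in $\xi$, as in~\cite{BEPR}. Fix a small $\gamma>0$, and then take $\alpha$ small. At $\xi=\Sigma-\gamma$ we have $S_->s^*>S_+$. At $\xi=\Sigma+\gamma$, the argument for speeds above $\Sigma$ shows that $S_-$ falls below a fixed small level $s_1$ and stays there, so $S_-<S_+$. By continuity, $S_-=S_+$ for some $\xi$ within $\gamma$ of $\Sigma$. This orbit stays in $0<s<1$, since $\dot s<0$ on both boundary lines. Now let $\gamma\to0$.

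\subsubsection*{Increasing concentration}
Let $c_-<c_+$, and put $m(c)=\max_sf/(s+\alpha a'(c))=\sigma^*(c)+O(\alpha)$. Let $s^\lo(c,\xi)$ and $s^\up(c,\xi)$ be the roots of $f=\xi(s+\alpha a'(c))$. For $\xi\ge m(c)$, define both to be the maximizer. Consider the equations
\begin{equation}\label{eq:raref}
\frac{d\log\xi}{dc}=H^i(c,\xi):=\frac{-\alpha a''(c)}{s^i(c,\xi)+\alpha a'(c)},\qquad i\in\{\lo,\up\}.
\end{equation}
In the range of speeds used below, $H^i$ is continuous, positive, and $O(\alpha)$.

Suppose that a Lipschitz function $\xi(c)\le m(c)$ solves~\eqref{eq:raref} a.e., with an index $i=i(c)$. Invert it and set $s=s^i$. Then $\psi=\alpha\xi a'(c)$, and differentiation gives~\eqref{eq:fan}. A switch from $\lo$ to $\up$ is an admissible $s$-shock. In class (i), we start from $\xi(c_-)=\sigma$ and make at most one such switch. The resulting solutions converge to the contact.

In class (ii), for $b\in[c_-,c_+]$, let $V_b$ satisfy $V_b(b)=m(b)$ and solve~\eqref{eq:raref} with $i=\up$ for $c\le b$ and with $i=\lo$ for $c\ge b$. Since $H^\lo$ is nonincreasing and $H^\up$ is nondecreasing in $\xi$, these problems have forward and backward uniqueness, respectively. Hence $V_b(c)$ is jointly continuous, and it is $C^1$ in $c$. Set
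\[
V^\lo(c)=\min_{b\le c}V_b(c),\qquad V^\up(c)=\min_{b\ge c}V_b(c),\qquad \xi=\min(V^\lo,V^\up).
\]
Then $\xi$ is Lipschitz, $\xi\le m$, and $\xi=\Sigma+O(\alpha)$.

Where $V^i<m$, the function $V^i$ is locally the minimum of an ordered family of solutions, so it solves~\eqref{eq:raref} with index $i$. On a component of $\{\xi<m\}$, the difference $V^\lo-V^\up$ has positive derivative at each of its zeros. So there is at most one switch on each component, and it goes from $\lo$ to $\up$.

At a point $b$ with $\xi(b)=m(b)$, the two roots merge, so $s$ is continuous there. Moreover, $V_b$ touches $\xi$ from above at $b$, so~\eqref{eq:raref} holds at almost every such point. We thus obtain an admissible Riemann solution. Finally, $V^\lo(c_-)=m(c_-)>\xi(c_-)$ and $V^\up(c_+)=m(c_+)>\xi(c_+)$. The solution therefore begins on the upper root and ends on the lower one, and it converges to the crossing contact. Theorem~\ref{thm:contacts} is proved. \qed

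\section{Uniqueness of bottleneck solutions}\label{sec:unique}

The first step is to extract from Def.~\ref{def:sol} a speed limit for each particle.

\begin{lemma}\label{lm:limit}
For a bottleneck solution and every $y_0$, we have $X_t(\cdot,y_0)\le\min_{K(y_0)}\sigma^*$.
\end{lemma}

\begin{proof}
Let $Z(y)=\int_0^y\bar c$. Call a pair $(y_1,p)\in\R\times[0,1]$ \emph{good} if, for some sign and some $N$, the function
\[
G(y)=\pm(Z(y)-py)-N(y-y_1)^2
\]
has a strict local maximum at $y_1$.

Take a good pair, and let $X(\cdot,y_1)-\chi$, with $\chi\in C^2$, have a strict local maximum at $t_1>0$. Then $X+G/\mu-\chi$ has local maxima $(t_\mu,y_\mu)\to(t_1,y_1)$ as $\mu\to0^+$. By~\eqref{eq:sub}, for some $c_\mu$,
\[
\chi'(t_\mu)\le g(v_\mu,c_\mu),\qquad v_\mu=[\mp(c_\mu-p)+2N(y_\mu-y_1)]/\mu .
\]
Along a subsequence, either $c_\mu\to p$, or $|v_\mu|\to\infty$ and $\limsup g(v_\mu,c_\mu)\le0$. In both cases $\chi'(t_1)\le\sigma^*(p)$. Hence $X(t,y_1)-\sigma^*(p)t$ is nonincreasing.

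By continuity, it remains to approximate each $(y_0,p)$ with $p\in K(y_0)$ by good pairs. If $p$ is interior to $K(y_0)$, then $Z-py$ is not monotone on any neighborhood of $y_0$. It thus has local extrema arbitrarily near $y_0$, and these give good pairs. This settles the case of a nondegenerate interval $K(y_0)$. If $K(y_0)=\{p\}$, let $y_1$ maximize $Z-N(y-y_0)^2$, and put $p_1=2N(y_1-y_0)$. Then $p_1\in K(y_1)$, the pair $(y_1,p_1)$ is good, and it tends to $(y_0,p)$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{lm:unique}
There is at most one bottleneck solution.
\end{lemma}

\begin{proof}
Suppose that $X$ and $\tilde X$ are solutions and that $X>\tilde X$ somewhere in $t<T$. Let $L$ be a Lipschitz constant of $g$. Choose $\beta,\beta'>0$ small, with $L\beta'<\beta/(2T^2)$, so that
\[
\Psi=X(t,y)-\tilde X(t',y)-\frac{(t-t')^2}{2\gamma}-\pi(t,y),\qquad \pi=\frac\beta{T-t}+\beta'\sqrt{1+y^2},
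\]
has a maximum over $0\le t<T$, $t'\ge0$, $y\in\R$ that is at least some $m_0>0$ independent of $\gamma>0$. Let it be attained at $(t_0,t_0',y_0)$. The bounds on the time derivatives give $t_0\ge m_0/\Lambda$ and $0\le t_0-t_0'\le2\Lambda\gamma$. Fix $\gamma$ so small that $t_0'>0$. By Lemma~\ref{lm:limit},
\[
0\le k_1:=\frac{t_0-t_0'}\gamma<k_2:=k_1+\pi_t(t_0,y_0)\le\min_{K(y_0)}\sigma^* .
\]

Let $k=(k_1+k_2)/2$. Choose a closed interval $B$, a neighborhood of $K(y_0)$ in $[0,1]$, on which $\sigma^*>k$. Then $K(y)\subset B$ for $y$ near $y_0$. On $B$, the equation $g(w,c)=k$ has two $C^2$ roots $w_1(c)<w_2(c)$, which we extend to $[0,1]$. The function $z=P_{w_2}-P_{w_1}$ is bi-Lipschitz near $y_0$. We double the space variable in this coordinate. On a small compact neighborhood of $(t_0,t_0',y_0,y_0)$, maximize
\begin{multline*}
[X(t,y)-P_{w_1}(y)]-[\tilde X(t',y')-P_{w_1}(y')]-\frac{(z(y)-z(y'))^2}{2\nu}\\
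-\frac{(t-t')^2}{2\gamma}-\pi(t,y)-|(t,t',y)-(t_0,t_0',y_0)|^2 .
\end{multline*}
The maximizers $(t_\nu,t'_\nu,y_\nu,y'_\nu)$ tend to $(t_0,t_0',y_0,y_0)$ as $\nu\to0$. Put
\[
p=[z(y_\nu)-z(y_\nu')]/\nu,\qquad w=w_1+p(w_2-w_1).
\]
Since $z$ is Lipschitz,
\[
\frac{(z(y)-z(y'_\nu))^2}{2\nu}\le\mathrm{const}+pz(y)+C_\nu(y-y_\nu)^2,
\]
with equality at $y_\nu$. The same holds in $y'$, with $-p$ in place of $p$. Thus~\eqref{eq:sub} applies to $X$ and~\eqref{eq:super} applies to $\tilde X$, with the same $w$. They give
\[
k_2\le\max_Bg(w(c),c)+L\beta'+o(1),\qquad k_1\ge\min_Bg(w(c),c)-o(1).
\]
If $p\in[0,1]$, then $g(w(c),c)\ge k$ on $B$, and the second inequality fails for small $\nu$. Otherwise $g(w(c),c)\le k$ on $B$, and the first one fails because $k_2-k\ge\beta/(2T^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RP}, given Theorem~\ref{thm:main}]
Define $\sigma$ by~\eqref{eq:speed}. If $\sigma$ equals the first entry, take $s_-=\min(s_L,s^*(c_L))$. Otherwise, take the upper root of $f(\cdot,c_L)=\sigma s$; it exists because the other two entries are at least $1$. If $\sigma$ equals the last entry, take $s_+=\max(s_R,s^*(c_R))$. Otherwise, take the lower root of $f(\cdot,c_R)=\sigma s$.

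Then $(s-s_-)(f(s,c_L)-\sigma s)\le0$ between $s_L$ and $s_-$, so the left wave group has speeds at most $\sigma$. Similarly, the right group has speeds at least $\sigma$. The contact is crossing only if $\sigma$ is smaller than the first and last entries, and then $\sigma=\Sigma$. This proves existence.

Now take any solution of the stated form. Its traces $U_\pm$ on $x=\sigma t$ satisfy~\eqref{eq:crit}, since an adjoining $s$-shock of speed $\sigma$ leads from a lower root to an upper one. We show that its particle map $X$ is a bottleneck solution, which completes the proof. For $y\ne0$, conditions~\eqref{eq:sub}--\eqref{eq:super} reduce to the equation and to Ole\u{\i}nik's condition, because $(s,f)\mapsto(1/s,f/s)$ takes chords to chords.

At an extremum on $y=0$ we have $\varphi_t=\sigma$. Put $\tilde w=w+\varphi_y$ and $v_\pm=1/s_\pm$. At a maximum, $\tilde w(c_-)\le v_-$ and $\tilde w(c_+)\ge v_+$. If $g(\tilde w(c),c)<\sigma$ throughout $K(0)$, then $\tilde w<v^*$ at $c_-$ and $\tilde w>v^*$ at $c_+$. So $\tilde w=v^*$ somewhere between, contradicting $\sigma\le\Sigma$. At a minimum, $\tilde w(c_-)\ge v_-$ and $\tilde w(c_+)\le v_+$. If $g(\tilde w(c),c)>\sigma$ throughout $K(0)$, then $\sigma<\Sigma$, $v_-<v^*(c_-)$, and $v_+>v^*(c_+)$. This too contradicts~\eqref{eq:crit}.
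\end{proof}

\section{Convergence for the Cauchy problem}\label{sec:conv}

We prove Theorem~\ref{thm:main}. Both of its hypotheses imply~\eqref{eq:regime}, so we may assume $\alpha\eps\le\delta$. Fix $T>0$. Constants $C$ are independent of $n$, and we often omit this index. No lower bound on $s^n$ will be needed.

\subsection{Compactness of the particle maps}
By~\eqref{eq:heat}, a subsequence of $Y^n$ converges locally uniformly to a Lipschitz function $Y$ with $Y(0,\cdot)=Y_0$ and $0\le-Y_t\le\Lambda Y_x$.

We claim that $Y(t_1,\cdot)$ is strictly increasing for each $t_1$. Suppose that it equals $y_0$ on $[x_1,x_2]$. Let $x_3$ be the midpoint, and choose $x_4$ with $Y(t_1,x_4)>y_0$. Note that $Y_0(x_3)>Y_0(x_1)\ge y_0$. So for small $p>0$, the function
\[
\underline Y=y_0+p(x-x_3)-2C_fp^2t
\]
lies below $Y$ on the parabolic boundary of $[0,t_1]\times[x_1,x_4]$. At a minimum of $Y^n-\underline Y$ off that boundary, we would have $s\le p$ and $(Y^n-\underline Y)_t\ge C_fp^2>0$, which is impossible. Hence $Y\ge\underline Y$ on the rectangle. For small $p$ this gives $Y(t_1,x_2)>y_0$, a contradiction.

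Consequently, $X^n$ converges locally uniformly to the continuous inverse $X$ of $Y$, and $0\le X_t\le\Lambda$.

\subsection{Estimates for the concentration}
Let $u=(c-b)_+$ or $u=(b-c)_+$, and let
\[
\lambda=\delta^{-1/2},\qquad \theta(y)=1/\cosh(\lambda(y-y_0)).
\]
Apply~\eqref{eq:basic} with $\eta=u^2$ and $A(b)=0$. Then $m_\eta$ is comparable to $\hat su^2$. By Young's inequality, the right side of~\eqref{eq:basic} is at most $C(1+\alpha\lambda)\int\theta m_\eta+\delta\int\theta u_x^2$. Gronwall's lemma gives
\begin{equation}\label{eq:davies}
\sup_{t\le T}\int\theta u^2\hat s\,dx+\delta\int_0^T\!\!\int\theta u_x^2\,dx\,dt\le Ce^{C(1+\alpha\lambda)T}\int\theta u^2\hat s\,dx\Big|_{t=0}.
\end{equation}

\begin{lemma}\label{lm:range}
Let the closed interval $B$ be a neighborhood of $K(y_0)$ in $[0,1]$. For some $r>0$, the function $d_n(t):=\max_{|Y^n(t,x)-y_0|\le r}\dist(c^n(t,x),B)$ tends to zero in $L^1(0,T)$.
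\end{lemma}

\begin{proof}
For small $r$ and large $n$, we have $c_0^n\in B$ where $|Y^n(0,x)-y_0|\le3r$. Let $u$ measure the excess of $c$ beyond an endpoint of $B$. Since $\alpha\to0$, the right side of~\eqref{eq:davies} is at most $Ce^{-2\lambda r}$. On the set $|Y^n-y_0|\le r$ we have $\theta\ge e^{-\lambda r}$. Over this set, therefore, $\int u^2\hat s\,dx$ and $\iint u_x^2\,dx\,dt$ are at most $C\lambda^2e^{-\lambda r}\to0$. At each time the set has mass $2r$ and bounded length, and the claim follows.
\end{proof}

\begin{lemma}\label{lm:diss}
For a bounded interval $I$, let $D_n(t)=\int_{\{Y^n\in I\}}(c^n_x)^2\,dx$. Then
\[
(\eps+\delta)\int_0^TD_n\,dt\to0.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty$ with $\zeta=1$ on $I$. Put $E=\delta\int_0^T\!\int\zeta(Y^n)^2c_x^2\,dx\,dt$. Let $\hat c_0(y)$ and $\hat c_T(y)$ be the concentrations at times $0$ and $T$, as functions of the label. For compactly supported $\theta$, the integral $\int\theta m_\eta\,dx$ equals $\int\theta\eta(\hat c)\,dy+O(\alpha)$. So~\eqref{eq:basic} with $\eta=c^2$ and $\theta=\zeta^2$ gives
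\[
\tfrac32E\le\int\zeta^2(\hat c_0^2-\hat c_T^2)\,dy+C(\alpha+\delta).
\]
For any smooth $q(y)\in[0,1]$ we have $\hat c_0^2-\hat c_T^2\le2q(\hat c_0-\hat c_T)+2|\hat c_0-q|$. Estimate the integral of the first term by~\eqref{eq:basic} with $\eta=c$ and $\theta=\zeta^2q$, absorbing $E/2$. With norms taken over $\supp\zeta$, this yields
\[
E\le C\Big[\|\hat c_0-q\|_1+\alpha\big(1+\|q'\|_1+\eps\|q''\|_1\big)+\delta\big(1+\|q'\|_2^2\big)\Big].
\]

Changing variables to $x$ shows that $\hat c_0\rightharpoonup\bar c$ and $\hat c_0^2\rightharpoonup\bar c^2$, so $\hat c_0\to\bar c$ in $L^1_{\rm loc}$. Taking $q$ fixed and arbitrarily close to $\bar c$, we get $E\to0$. This suffices if $\eps/\delta$ is bounded.

If the variation is bounded, let $q$ be the mollification of $\hat c_0$ at scale $\rho=\alpha+\sqrt\delta$. Then $\|\hat c_0-q\|_1\le C\rho$, $\|q'\|_1\le C$, and $\|q''\|_1+\|q'\|_2^2\le C/\rho$. Since $\alpha\eps\le\delta\le\rho^2$, we get $E\le C\rho$, and~\eqref{eq:regime} completes the proof.
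\end{proof}

\subsection{Identification of the limit}
\begin{lemma}\label{lm:ident}
The limit $X$ is a bottleneck solution.
\end{lemma}

\begin{proof}
Let $X-P_w-\varphi$ have a local maximum at $(t_0,y_0)$, with $0<t_0<T$. We may assume that it is strict. Take $B$ and $d_n$ as in Lemma~\ref{lm:range}. Take $\zeta\in C_c^\infty$ equal to $1$ near $y_0$, and take $D_n$ as in Lemma~\ref{lm:diss} with $I\supset\supp\zeta$. By that lemma, there is a scale $h=h_n\to0$ with
\[
(\eps+\delta)/h\to0,\qquad h\int_0^TD_n\,dt\to0 .
\]
Let $H$ be smooth and nonincreasing, with $H=1$ on $(-\infty,0]$ and $H=0$ on $[1,\infty)$. We replace $P_w$ by
\[
P^n(t,y)=\int\zeta(Y^n)\,H\Big(\frac{Y^n-y}h\Big)\,m_w\,dx .
\]
Since $|m_w|\le C\hat s$, we have $|P^n_y|\le C$ and $|P^n_{yy}|\le C/h$. By~\eqref{eq:basic},
\[
|P^n_t|\le C(\alpha+\delta/h+\delta D_n).
\]
The right side tends to zero in $L^1(0,T)$. Hence $P^n\to P_w+\mathrm{const}$, uniformly for $t\le T$ and $y$ near $y_0$.

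For a large constant $C_1$, put
\[
e_n(t)=C_1\Big[\alpha+\frac{\eps+\delta}h+\delta D_n+\sqrt{hD_n}+d_n\Big].
\]
This function is continuous for $t>0$ and tends to zero in $L^1(0,T)$. Therefore $X^n-P^n-\varphi-\int_0^te_n$ attains its maximum over a fixed neighborhood of $(t_0,y_0)$ at points $(t,y)\to(t_0,y_0)$. At these points,
\[
X^n_y=P^n_y+\varphi_y,\qquad X^n_{yy}\le C/h,\qquad X^n(t,y+h)-X^n(t,y)\le Ch .
\]
The last inequality says that the labels in $[y,y+h]$ occupy an $x$-interval of length at most $Ch$. The oscillation of $c$ there is at most $C\sqrt{hD_n}$. The integral defining $P^n_y$ involves only that interval, and $m_w=\hat sw(c)+O(\alpha)$. Thus, with $c$ evaluated at $(t,X^n(t,y))$,
\[
|P^n_y-w(c)|\le C\big(\sqrt{hD_n}+\alpha\big).
\]
Substituting into~\eqref{eq:X}, and taking $C_1$ large enough, we get
\[
\varphi_t=X^n_t-P^n_t-e_n\le\max_{c\in B}g(w(c)+\varphi_y,c).
\]
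Let $n\to\infty$ and then shrink $B$ to $K(y_0)$. This proves~\eqref{eq:sub}.

At a minimum, we have instead $X^n_{yy}\ge-C/h$ and $X^n(t,y)-X^n(t,y-h)\le Ch$. So we place the transition of $H$ in $[-1,0]$ and reverse the sign of $e_n$. The same argument then gives~\eqref{eq:super}.
\end{proof}

Mollified data with $\alpha_n=\eps_n=\delta_n$ now give the existence of a bottleneck solution. By Lemma~\ref{lm:unique}, the whole sequence $Y^n$ converges. For fixed $\theta\in C_c^\infty$ and $\eta\in C^2$, estimate~\eqref{eq:basic} and Lemma~\ref{lm:diss} give, at each time,
\[
\int\theta(Y^n)s^n\eta(c^n)\,dx\to\int\theta\,\eta(\bar c)\,dy=\int\theta(Y)s\,\eta(c)\,dx .
\]
Since $Y(t,\cdot)$ is a homeomorphism, $s^n\eta(c^n)\rightharpoonup s\eta(c)$. This proves part~(a). Taking $\eta=1,c,c^2$, we also get
\begin{equation}\label{eq:cstrong}
s^n(c^n-c)^2\to0\quad\text{in }L^1_{\rm loc}.
\end{equation}

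\subsection{Strong convergence}
Let $c_0$ be continuous a.e. Then $K(y)$ is a single point for $y$ outside a null set, and $s=Y_x=0$ a.e.\ on the preimage of that set. Let $\nu_{t,x}$ be the Young measure of a subsequence of $s^n$. It is a point mass wherever $s\in\{0,1\}$. So it suffices to show the same at a Lebesgue point $(t_0,x_0)$ of the Young measure, with $t_0>0$, at which $Y$ is differentiable, $Y_x=s_1\in(0,1)$, and $K(Y)=\{c_1\}$.

Let $\nu$ be $\nu_{t_0,x_0}$ translated by $-s_1$. Put
\[
k=f_s(s_1,c_1),\qquad F(p)=f(s_1+p,c_1)-f(s_1,c_1)-kp .
\]
Fix a smooth probability density $\chi$ supported in $(-1,1)^2$. Choose $r_j\to0$, and then $n=n_j\to\infty$ sufficiently fast. The functions
\[
u_j(t,x)=\frac{Y^n(t_0+r_jt,x_0+r_jx)-Y(t_0,x_0)}{r_j}-(s_1+\alpha)x+f(s_1,c_1)t
\]
then converge uniformly on $[-2,2]^2$ to $qt$, for some constant $q$. The distribution of $(u_j)_x$ under $\chi\,dt\,dx$ tends to $\nu$. By Lemma~\ref{lm:range}, $u=u_j$ satisfies
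\begin{equation}\label{eq:blow}
|u_t+ku_x+F(u_x)-\eps'_ju_{xx}|\le h_j(t),\qquad \eps_j'\to0,\quad\|h_j\|_{L^1}\to0 .
\end{equation}

For small $p_1<0<p_2$, truncate the slope by setting, on $[-1,1]^2$,
\[
u^\sharp(t,x)=\max_{|z|\le1}\,[u(t,x+z)-\max(p_1z,p_2z)] .
\]
Define $u^\flat$ by replacing both maxima by minima. Both functions tend uniformly to $qt$, and for large $j$ the optimal $z$ are interior.

The function $u^\sharp$ is Lipschitz, and it is semiconvex in $x$. At almost every point its first derivatives equal those of $u$ at $(t,x+z)$, and $u^\sharp_{xx}\ge u_{xx}(t,x+z)$. The singular part of $u^\sharp_{xx}$ is nonnegative. Hence $u^\sharp$ satisfies the upper inequality in~\eqref{eq:blow} in distributions. Likewise, $u^\flat$ satisfies the lower one. Testing with $\chi$ gives
\[
\limsup\iint\chi F(u^\sharp_x)\le-q\le\liminf\iint\chi F(u^\flat_x).
\]
The truncated slopes lie in $[p_1,p_2]$, which can be arbitrarily small. So $q=0$.

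Let $\ell$ now be the chord of $F$ through $p_1$ and $p_2$. Let $G=|F-\ell|$ on $[p_1,p_2]$ and $G=0$ elsewhere. Almost everywhere, a truncated slope is $p_1$ or $p_2$ (if $z\ne0$) or equals $u_x$ (if $z=0$). So $|F-\ell|$ at that slope is at most $G(u_x)$. The truncated slopes tend weakly to zero, so the last display implies $|\ell(0)|\le\int G\,d\nu$. That is,
\begin{equation}\label{eq:chord}
|\ell(0)|\,\big(1-\nu(\{0\})\big)\le\int_{p\ne0}G\,d\nu .
\end{equation}

It remains to choose $p_1$ and $p_2$. Let $\omega(b)=\max_{0<|p|\le b}|F(p)/p|$. Since $0<\omega(b)\le Cb$, there are arbitrarily small $b$ with $\omega(b/2)\le\frac23\omega(b)$. Let one $p_i$ attain $\omega(b)$, so that its modulus exceeds $b/2$. Let the other have the opposite sign and modulus $b/2$. Then
\[
|\ell(0)|=\frac{|p_1p_2|}{p_2-p_1}\Big|\frac{F(p_1)}{p_1}-\frac{F(p_2)}{p_2}\Big|\ge\frac{b\,\omega(b)}{12},\qquad G\le2b\,\omega(b).
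\]
By~\eqref{eq:chord}, $1-\nu(\{0\})\le24\,\nu(\{0<|p|\le b\})$, which tends to zero with $b$. Thus $s^n\to s$ strongly.

Together with~\eqref{eq:cstrong} and $|f_c|\le Cs$, this gives strong convergence of the conserved quantities and of their fluxes. The dissipative terms vanish in distributions, because $\eps cs_x=\eps(cs)_x-\eps sc_x$ and $\eps c_x\to0$ in $L^2_{\rm loc}$. Theorem~\ref{thm:main} is proved. \qed

\section{Examples showing optimality}\label{sec:ex}

\subsection{Proof of Theorem~\ref{thm:sharp}(a)}
The boomerang flux is
\begin{equation}\label{eq:boom}
f=\frac{s^2}{s^2+\mu(c)(1-s)^2},\qquad\mu(c)=0.1+1.8\,c(1-c).
\end{equation}
Put $\Sigma=\sigma^*(\frac12)$, $\bar s=s^*(\frac12)$, and $\bar v=1/\bar s$. We use only that $f\ge f(\cdot,\frac12)$ and $f(\bar s,0)=f(\bar s,1)>\Sigma\bar s$. Take $c_L=1$ and $c_R=0$. By Lemma~\ref{lm:limit}, it suffices to arrange that $\liminf X^n(1,0)>\Sigma$. Along a subsequence, one of the following two cases holds, for some $\vartheta>0$.

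\subsubsection*{Case 1: $\alpha\eps/\delta\ge\vartheta$}
Consider~\eqref{eq:TW} with $c_-=1$, $c_+=0$, and $c(0)=\frac12$. Since $\alpha/\kappa\ge\vartheta$, the function $c$ approaches its limits uniformly in $n$. So there are $\beta,L>0$ such that, for large $n$, we have $\dot s\ge\beta$ whenever $|\tau|\ge L$, $|s-\bar s|\le\beta$, and $\Sigma\le\xi\le\Sigma+\beta$.

Take the orbit with $s(-L)=\bar s$. It satisfies
\[
\dot s\ge f(s,\tfrac12)-\Sigma s-C(\xi-\Sigma+\alpha),
\]
and $f(\bar s,\frac12)=\Sigma\bar s$. For a fixed $\xi>\Sigma$ close enough to $\Sigma$, and large $n$, it follows that $s>\bar s-\beta$ on $[-L,L]$. The orbit then stays in $(\bar s-\beta,1)$ for $\tau>L$ and in $(0,\bar s)$ for $\tau<-L$. It converges, uniformly in $n$, to the upper root at $c=0$ and the lower root at $c=1$. These traveling waves form a viscous approximation of Riemann data, and $X^n(1,0)\to\xi>\Sigma$.

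\subsubsection*{Case 2: $\alpha\eps/\delta\to0$ and $\eps\ge\vartheta\sqrt\delta$}
With $\lambda=\delta^{-1/2}$, we have $\eps\lambda\ge\vartheta$ and $\alpha\lambda\to0$. Take $s_L>\bar s>s_R>0$, and smooth the Riemann data monotonically within $|x|\le\sqrt\delta/2$. Let $L$ be a large integer; the constants below do not depend on it. Summing~\eqref{eq:davies}, with $u=c$ and $T=1$, over the centers $y_0=j/\lambda$ with $j\ge L$ gives
\begin{equation}\label{eq:tail}
\sup_{t\le1}\int_{Y^n\ge L/\lambda}c^2\hat s\,dx+\delta\int_0^1\!\!\int_{Y^n\ge L/\lambda}c_x^2\,dx\,dt\le Ce^{-L}/\lambda .
\end{equation}
The same bound holds for $1-c$ on $Y^n\le-L/\lambda$.

Choose a smooth convex function $\varphi(y)$ with $\varphi(0)=0$ and $|\varphi'-\bar v|\le\beta$, such that $\varphi''\ge\beta\lambda/(2L)$ for $|y|\le(L+1)/\lambda$. For small $\beta$, the function $X^n(t,\cdot)-\varphi$ attains a minimum $m_n(t)$, and $m_n(0)\to0$. Let $y$ be a minimizer.

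If $|y|\le(L+1)/\lambda$, then~\eqref{eq:X} gives
\[
X^n_t\ge\Sigma-C\beta^2+\frac{\vartheta\beta}{CL}-C\alpha\ge\Sigma+\frac k{L^2}
\]
for some $k>0$ independent of $L$, when $\beta$ is a small multiple of $1/L$ and $n$ is large.

If $|y|>(L+1)/\lambda$, then by minimality the labels in $[y-1/\lambda,y]$ occupy a length at most $C/\lambda$. By~\eqref{eq:tail}, $\min(c,1-c)\le r_n(t)$ at $y$, where $\int_0^1r_n^2\le Ce^{-L}$. Since $g(\bar v,0)=g(\bar v,1)>\Sigma$, we get $X_t^n\ge\Sigma+k/L^2-Cr_n(t)$ for large $L$.

Combining the two cases and integrating in time,
\[
\liminf X^n(1,0)\ge\liminf m_n(1)\ge\Sigma+k/L^2-Ce^{-L/2}.
\]
This exceeds $\Sigma$ for large $L$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}
Let $c_1$ minimize $\sigma^*$ on $[0,1]$, put $\Sigma=\sigma^*(c_1)$, and choose $c_2$ with $\sigma^*(c_2)>\Sigma$. Take a Borel set $E$ such that both $E$ and its complement meet every interval in positive measure. Let $c_0=c_1$ on $E$, let $c_0=c_2$ elsewhere, and let $s_0=s^*(c_0)$. Every $K(y)$ contains $c_1$, so $X\le X_0+\Sigma t$ by Lemma~\ref{lm:limit}.

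Given $\gamma>0$, choose $w\in C^2$ close to $v^*$, equal to it at $c_1$ and $c_2$, with $g(w(c),c)\ge\Sigma-\gamma$ on $[0,1]$. Then $P_w=X_0$. By~\eqref{eq:super}, for small $\beta>0$ the function
\[
X-X_0-(\Sigma-2\gamma)t+\beta\sqrt{1+y^2}+\beta/(T-t)
\]
attains its minimum over $0\le t<T$ at $t=0$. Letting $\beta\to0$ and $\gamma\to0$, we find $X=X_0+\Sigma t$.

Thus $(s,c)=(s_0,c_0)(x-\Sigma t)$. The first equation of~\eqref{eq:M0} would force $f(s_0,c_0)-\Sigma s_0$ to be constant a.e. But this function vanishes on $E$ and is positive elsewhere. \qed

\end{document}
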